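# Multi-centre non-extremal D-instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of smooth multi-centre solutions of the Euclidean gravity-dilaton-axion system, obtained by placing non-extremal D-instantons at positions where the forces between them cancel. In every dimension $D\ge4$, and for every dilaton coupling at which the spherical wormhole is regular, we find solutions with a single asymptotically flat end. They describe wormholes with both mouths in the same flat universe, a situation previously treated only approximately. For all $D\ge3$ we also find solutions with many throats or many ends. The range of couplings is sharp: outside it, flat space is the only regular solution, whatever the symmetry and topology.

## 1 Introduction

The D-instanton [1] is a solution of Euclidean gravity coupled to a dilaton and an axion,
$$
\mathcal L=\sqrt g\,\big[R-\tfrac12(\partial\phi)^2+\tfrac12e^{b\phi}(\partial\chi)^2\big]. \tag{1.1}
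$$
Bergshoeff, Collinucci, Gran, Roest and Vandoren [2] determined its non-extremal deformations with $SO(D)$ symmetry, for any dimension $D\geq3$ and coupling $b$. The smooth ones are wormholes of Giddings–Strominger type [3], which join two different flat regions. They exist precisely when
$$
bc<2,\qquad c=\sqrt{2(D-1)/(D-2)}. \tag{1.2}
$$
This criterion was extended to general sigma models in [4].

The wormholes that matter for physics in a single universe have both mouths in the same flat region [5]. Such a configuration is regarded as an approximate solution, exact only at infinite separation [6], because the two mouths attract [7]. Handles are known on a sphere when there is a positive cosmological constant (see [8]), and in models with thin shells [9]. We know of no smooth asymptotically flat example for (1.1).

Some non-spherical solutions with several ends are known, since static phantom-scalar wormholes obey the same equations with $b=0$. For $D=3$ there are axisymmetric multi-wormhole and multi-sheet solutions [10, 11]. In particular, Clément found that struts can be absent for special collinear configurations [10]. For $D=4$, Nozawa, Miyamoto and Torii recently found a two-ended, simply connected "wormring" [12]. They also proved a sharp lower bound on the scalar excursion between two ends, related to the imaginary distance bound of [13]. These constructions use special features of low dimensions.

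In this paper we drop rotational symmetry in all dimensions and at all couplings $b\ge0$. We call a solution *regular* if it is smooth, connected and complete, and outside a compact set consists of finitely many asymptotically flat ends. As in [3], and in the computation of the action in [2], the global field is the closed $(D-1)$-form $F=e^{b\phi}*d\chi$. Thus $d\chi$ is closed but need not be exact. We prove the following.

* **One end.** For $D\ge4$ and $bc<2$ there are regular solutions on $\mathbb R^D$ with $2N$ orientable handles attached. The integer $N$ is any solution of (4.5), and one always exists.
* **Several ends.** For $D\ge3$ and $bc<2$ there are regular solutions with two ends joined by any number $\ge3$ of throats. There are also regular solutions with any number $\ge4$ of ends and single-valued $\chi$.
* **Sharpness.** For $D\ge3$ and $bc\ge2$ the only regular solution is flat space with constant scalars.

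The first statement is our main result. The solutions are exact, but they are given by a convergent iteration rather than in closed form.

The idea of gluing necks at balanced positions comes from the work of Kapouleas and Traizet on surfaces [14]. We fix the gauge following DeTurck [15] and read off forces from surface integrals following Einstein, Infeld and Hoffmann [16]. Fluctuations of the four-dimensional wormhole were studied in [17]; we need its zero modes in all dimensions and derive them directly. The sharpness statement is a form of topological censorship [18].

Section 2 treats the single wormhole and its zero modes. Section 3 contains the gluing construction, which we apply in section 4. Section 5 deals with $bc\ge2$, and section 6 lists what remains open.

## 2 The Single Wormhole

### 2.1 Field Equations

We write $n=D-2$, $s=bc/2$ and $\omega=\mathrm{Vol}(S^{D-1})$. The fields are $u=(g,\Phi)$ with $\Phi=(\phi,\chi)$, and the target metric is $G=\frac12(d\phi^2-e^{b\phi}d\chi^2)$. The field equations are
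$$
E_{\mu\nu}\equiv R_{\mu\nu}-G(\partial_\mu\Phi,\partial_\nu\Phi)=0,\qquad \tau\equiv\nabla^\mu\partial_\mu\Phi=0, \tag{2.1}
$$
where $\nabla$ includes the connection of $G$. They involve $\chi$ only through $d\chi$. An end is asymptotically flat if it is the exterior of a ball in $\mathbb R^D$, with $g-\delta=O(r^{-\varepsilon})$ and $\partial g,\partial\Phi=O(r^{-1-\varepsilon})$ for some $\varepsilon>0$.

A hat denotes trace reversal, $\hat h=h-\frac12g\operatorname{tr}h$. All fields, on shell or not, satisfy
$$
\nabla^\mu\hat E_{\mu\nu}+G(\tau,\partial_\nu\Phi)=0,\qquad
\nabla^\mu(\widehat{\mathcal L_\xi g})_{\mu\nu}=-(P\xi)_\nu,\qquad P\equiv-\nabla^2-\mathrm{Ric}. \tag{2.2}
$$
For variations $v=(h,\delta\Phi)$ we use the non-degenerate pairing
$$
\langle v,v'\rangle=\int\sqrt g\,\big[\hat h^{\mu\nu}h'_{\mu\nu}+2G(\delta\Phi,\delta\Phi')\big]. \tag{2.3}
$$
The first variation of $-\int\mathcal L$ is $\langle(E,-\tau),v\rangle$.

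Until section 5 we assume $s<1$. Our building block $W$ is the reflection-symmetric wormhole of [2], with size $q>0$ and sign $\epsilon=\pm1$:
$$
\begin{aligned}
ds^2&=\Big(1+\frac{q^2}{r^{2n}}\Big)^{2/n}dx^2,&\theta&=\frac\pi2-2\arctan\frac q{r^n},\\
\frac{d\phi}{d\theta}&=-c\tan s\theta,&\frac{d\chi}{d\theta}&=\epsilon c\,\frac{\cos(s\pi/2)}{\cos^2s\theta}.
\end{aligned}\tag{2.4}
$$
We take $\Phi=0$ at $\theta=\pi/2$. The function $\theta\in(-\frac\pi2,\frac\pi2)$ is harmonic, $\Phi(\theta)$ is a timelike geodesic, and
$$
\mathrm{Ric}=-k\,d\theta^2,\qquad k=c^2/2=(n+1)/n.
$$
At large $r$ we have $g-\delta=O(r^{-2n})$ and
$$
\Phi=\frac Q{r^n}+O(r^{-2n}),\qquad Q=2cq\Big(\tan\frac{s\pi}2,\ -\epsilon\sec\frac{s\pi}2\Big). \tag{2.5}
$$

The reflection $\iota:\theta\to-\theta$, combined with $d\chi\to-d\chi$, is a symmetry of $W$. Variations invariant under it will be called even. We use $\iota$ to define Cartesian coordinates on the inner half $\theta<0$, so from now on $r\to\infty$ at both ends.

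### 2.2 Gauge Fixing

Given a background $\bar u$, put $h=g-\bar g$ and define
$$
B_\nu=\bar\nabla^\mu h_{\mu\nu}-\tfrac12\partial_\nu\operatorname{tr}_{\bar g}h,\qquad
\mathcal G(u)=\big(E_{\mu\nu}-\nabla_{(\mu}B_{\nu)},\,-\tau\big). \tag{2.6}
$$
The linearisation $L$ of $\mathcal G$ at $\bar u$ has principal part $(-\frac12\nabla^2h,-\nabla^2\delta\Phi)$.

Fix $\kappa$ with $n/2<\kappa<n$. Let $C^m_\kappa$ be the weighted Hölder space, of exponent $\frac12$, of fields whose $j$-th derivatives are $O(r^{-\kappa-j})$ for $j\le m$. We use Schauder estimates and the following standard fact [19]. On a complete asymptotically flat manifold, $-\nabla^2:C^2_\kappa\to C^0_{\kappa+2}$ is an isomorphism for $0<\kappa<n$. First and zeroth order terms with coefficients $O(r^{-1-\varepsilon})$ and $O(r^{-2-\varepsilon})$ are compact perturbations. Hence $L$ and $P$ have index zero, also when restricted to fields invariant under a compact symmetry group.

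On $W$ the operator $P$ is invertible, because $\mathrm{Ric}\le0$ makes $|\xi|^2$ subharmonic when $P\xi=0$. Moreover $L$ is symmetric for (2.3), since it represents the Hessian of $-\int\mathcal L$ plus $\int B(h)\cdot B(h')$. Boundary terms vanish because $2\kappa>n$.

### 2.3 Zero Modes

There are two evident kinds of solutions of $Lv=0$ in $C^2_\kappa(W)$.

* **Translations.** Since $P$ is invertible, for any constant vectors $e_\pm$ there is a unique $\xi$ with $P\xi=0$ and $\xi=e_\pm+O(r^{-\kappa})$ at the two ends. A basis $\xi_I$ gives zero modes $z_I=\mathcal L_{\xi_I}u$, $I=1,\dots,2D$. The fall-off of their axion components shows that they are independent.
* **Scaling.** Let $\xi$ be a radial even vector field equal to $r\partial_r$ at large $r$. The metric part of $(2g,0)-\mathcal L_\xi u$ is $O(r^{-2n})$. Correcting $\xi$ by an element of $C^2_\kappa$ sets $B=0$ and gives a zero mode $z_0$.

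Call a compact group of symmetries of $W$ *rigid* if it contains $\iota$, or if it contains a subgroup of $O(D)$ that fixes no non-zero antisymmetric matrix. We now show that

> every zero mode in $C^2_\kappa(W)$ that is invariant under a rigid group is a combination of $z_0,\dots,z_{2D}$.

Let $v$ be such a mode. Its flat Laplacian is $O(r^{-n-\kappa-2})$, so $v=O(r^{-n})$, with the corresponding bounds on derivatives. The linearisation of (2.2) gives $PB=0$. Hence $B=0$, and $v$ solves the linearisation of (2.1).

**The transverse scalar.** Split $\delta\Phi$ into $\vartheta\,d\Phi/d\theta$ and a component $f$ along the unit normal to the geodesic. The latter decouples and obeys the Jacobi equation
$$
\Delta f+s^2|d\theta|^2f=0.
$$
The function $\cos s\theta$ solves the same equation, and it has a positive lower bound because $s<1$. The maximum principle for $f/\cos s\theta$ gives $f=0$.

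**The lapse.** What remains is the linearisation of $\mathrm{Ric}=-k\,d\theta^2$, $\Delta\theta=0$. By a smooth gauge transformation, on which we impose no fall-off, we set $\vartheta=h_{\theta i}=0$. The metric is then $e^{2A}d\theta^2+\gamma$. In the background $\gamma=a^2\Omega$, where $\Omega$ is the unit round metric, and
$$
a^n=\frac{2q}{\cos\theta},\qquad e^A=\frac a{n\cos\theta}.
$$
Let $K$ be the second fundamental form of the level sets, with trace $H$ and traceless part $K^\circ$. A prime denotes $\partial_\theta$. Harmonicity of $\theta$ gives $H=e^{-A}A'$, and the normal component of the Einstein equation becomes
$$
-A''+A'^2/k-e^A\Delta_\gamma e^A+k=e^{2A}|K^\circ|^2.
$$
With $\psi=\delta A$ and $y=\tan\theta$, its linearisation is
$$
n^2(1+y^2)\,\partial_y^2\psi+\Delta_\Omega\psi=0. \tag{2.7}
$$

The quantity $|d\theta|\cos^{-k}\theta$ is constant on $W$, so its variation is gauge invariant. We may therefore evaluate $\psi$ in the original gauge, with $\nu$ the unit normal:
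$$
\psi=\tfrac12h(\nu,\nu)-\frac{d\theta\cdot d\vartheta}{|d\theta|^2}-k\,\vartheta\tan\theta .
$$
This is bounded, because $v=O(r^{-n})$. By (2.7), the square of each spherical harmonic component of $\psi$ is convex in $y\in\mathbb R$. Being bounded, it is constant, and (2.7) then forces all components but the lowest to vanish. So $\psi$ is constant. The mode $z_0$ has $\psi=1$, and we subtract a multiple of it to obtain $\psi=0$.

**The metric on the spheres.** Write $\delta\gamma=a^2\sigma$. With $\psi=0$, harmonicity gives $\operatorname{tr}\sigma'=0$ and the Codazzi equation gives $\operatorname{div}\sigma'=0$. In the decomposition
$$
\sigma=\sigma^{TT}+\mathcal L_Y\Omega+\varphi\,\Omega,
$$
where $\sigma^{TT}$ is transverse and traceless, $Y$ and $\varphi$ can therefore be taken independent of $\theta$.

The Gauss equation gives $\delta R_\gamma=0$, that is, $\Delta_\Omega\varphi+(n+1)\varphi=0$. Then $\varphi\,\Omega=-\nabla\nabla\varphi$ is itself a Lie derivative, and a $\theta$-independent gauge transformation leaves $\sigma=\sigma^{TT}$. The tangential Einstein equation now reads
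$$
n^2\cos^2\theta\ \sigma''=(-\nabla_\Omega^2+2)\,\sigma,
$$
so $\int_{S^{D-1}}|\sigma|^2$ is convex in $\theta$. Since $\sigma^{TT}$ is gauge invariant, it tends to zero at both ends. Hence $\sigma=0$.

**The gauge parameter.** We have shown that $v=\mathcal L_Xu$ for a smooth vector field $X$, which we average over the rigid group. From $B=0$ we get $PX=0$.

The usual identity expressing $\nabla\nabla X$ through $\nabla h$ and the curvature gives
$$
\partial^2X=O(r^{-\kappa-1})+O(r^{-2n-1})|\partial X|+O(r^{-2n-2})|X|.
$$
Integrating along rays, we find that at each end $\partial X$ tends to a constant matrix, with error $O(r^{-\kappa})$. This matrix is antisymmetric because $h\to0$. If $X$ is even, the two matrices agree and we remove them by subtracting a rotational Killing vector of $W$. In the other rigid case they vanish.

So $X$ grows less than linearly, and its flat Laplacian is $O(r^{-2n-1})$. It follows that $X=e_\pm+O(r^{-\kappa})$. Thus $v$ is a translation mode, which proves the claim.

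### 2.4 Sources for the Zero Modes

For $I\ge1$ choose smooth compactly supported $w_I$ with $\langle w_I,z_J\rangle=\delta_{IJ}$ for $J\geq1$. By averaging, the choice can be made covariant under $O(D)$ and $\iota$.

The scaling mode is treated differently. Let $\zeta(\theta)$ be odd and equal to $\pm1$ near the two ends, and put
$$
w_0=L(0,0,\zeta).
$$
This has compact support, since a constant shift of $\chi$ is a symmetry. The number $\langle w_0,z_0\rangle$ is a mixed second variation of the action. It equals the variation along $z_0$ of
$$
-\int\sqrt g\,e^{b\phi}\,\partial\chi\cdot\partial\zeta=-2\mathcal J,
$$
where $\mathcal J\ne0$ is the flux of $F$ through the throat. Diffeomorphisms preserve $\mathcal J$, while $\delta g=2g$ gives $\delta\mathcal J=n\mathcal J$. Hence $\langle w_0,z_0\rangle\ne0$. The pairings between $I=0$ and $I\ge1$ vanish by rotational symmetry, so the matrix $\langle w_I,z_J\rangle$ is invertible.

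It follows that the system
$$
Lv=\sum_{I\ge0}\lambda^Iw_I,\qquad\langle v,w_I\rangle=0\quad(I\ge0) \tag{2.8}
$$
has no non-zero solution $(v,\lambda)$, $v\in C^2_\kappa$, that is invariant under a rigid group. Indeed, pairing with $z_J$ gives $\lambda=0$. Then $v$ is a combination of the $z_I$, and the second condition gives $v=0$.

## 3 Instanton Solutions

### 3.1 Balanced Configurations

A configuration consists of distinct points $p_j\in\mathbb R^D$ with sizes $q_j>0$ and signs $\epsilon_j$. By (2.5), $G(Q_i,Q_j)$ equals $-2c^2q_iq_j$ for equal signs and $2c^2\rho\,q_iq_j$ for opposite signs, with $\rho$ as below. This leads to the potential
$$
\boxed{\;U=\sum_{\substack{i<j\\ \epsilon_i=\epsilon_j}}\frac{q_iq_j}{|p_i-p_j|^n}-\rho\sum_{\substack{i<j\\ \epsilon_i\ne\epsilon_j}}\frac{q_iq_j}{|p_i-p_j|^n},\qquad\rho=1+2\tan^2\frac{\pi bc}4\;} \tag{3.1}
$$

Let $\Gamma\subset O(D)\times\mathbb Z_2$ be compact, where $\mathbb Z_2$ reverses $\chi$ and all the signs. Consider a continuous family of $\Gamma$-invariant configurations, with a fixed action of $\Gamma$ on the labels, parameterised by a closed ball. The gradient $(\partial U/\partial p_j)$ lies in the space of $\Gamma$-equivariant assignments of a vector to each centre. We call the family *balanced* if the ball has the dimension of this space, and the gradient is non-zero on its boundary and has non-zero degree.

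For large $\ell$, remove from $\mathbb R^D$ the balls $|x-\ell p_j|^n<q_j$. We complete the remainder to a manifold $M$ in one of two ways.

* **(A)** We double it along the boundary spheres. The reflection exchanging the two sheets is again called $\iota$.
* **(B)** We attach the inner half of the wormhole $W_j$ to the $j$-th sphere. In this case we assume that the stabiliser in $\Gamma$ of each centre is rigid.

The result of this section is the following.

> For every balanced family and all sufficiently large $\ell$, some member of the family gives a regular $\Gamma$-invariant solution of (2.1) on $M$. In case (A) it is also invariant under $\iota$. At bounded distance from the $j$-th throat it differs from $W_j$ by $O(\ell^{-n})$.

Below, all fields are $\Gamma$-invariant, and also even in case (A). All constants are independent of $\ell$ and of the member of the family. The weight $r$ is the distance to the nearest centre $\ell p_j$, continued through the throats by reflection.

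### 3.2 Solutions with Sources

Let $u_j$ be the solution (2.4) centred at $\ell p_j$, and let $u_\infty=(\delta,0)$. Choose its sources $w_{jI}$ by translating, rescaling and, if necessary, reversing $\chi$ in one fixed choice. Take $R_0$ so large that the $w_{jI}$ and $d\zeta_j$ are supported in $r<R_0$.

Let $\eta_i$ be a radial cut-off that vanishes for $|x-\ell p_i|\le R_0$ and equals one for $|x-\ell p_i|\ge2R_0$. As background we take
$$
\bar u=u_\infty+\sum_j\Big(\prod_{i\ne j}\eta_i\Big)(u_j-u_\infty). \tag{3.2}
$$
Near each throat $\bar u=u_j$ exactly, so $\bar g$, $\bar\phi$ and $d\bar\chi$ extend smoothly to $M$.

The tails $Q_i|x-\ell p_i|^{-n}$ are harmonic and all other tails fall off twice as fast. For $r\lesssim\ell$, the error in the field equations therefore consists of cut-off terms $O(\ell^{-n})$ at bounded $r$, cross terms $O(\ell^{-n}r^{-n-2})$, and terms $O(\ell^{-2n-2})$. For $r\gtrsim\ell$ it is $O(r^{-2n-2})$. On the inner halves in case (B) it vanishes. Hence
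$$
\|\mathcal G(\bar u)\|_{C^0_{\kappa+2}}\le C\ell^{-n}. \tag{3.3}
$$

Next we show that, for large $\ell$,
$$
\|v\|_{C^2_\kappa}+|\lambda|\le C\Big(\big\|Lv-\textstyle\sum\lambda^I_jw_{jI}\big\|_{C^0_{\kappa+2}}+\sum|\langle v,w_{jI}\rangle|\Big). \tag{3.4}
$$
Suppose not. By Schauder estimates there is then a sequence with $\ell\to\infty$ and $\sup r^\kappa|v|+|\lambda|=1$, along which the right-hand side tends to zero.

Around each throat a subsequence converges to a solution of (2.8) invariant under a rigid group, and this limit vanishes. So $\lambda\to0$, and $r^\kappa|v|\ge\frac12$ at points with $r=R\to\infty$. Rescale lengths by $R^{-1}$ and the components of $v$ by $R^\kappa$. A subsequence converges to a non-zero field on $\mathbb R^D$ minus a finite set. Its components are harmonic and bounded by the distance to that set raised to the power $-\kappa$. The singularities are removable because $\kappa<n$, and the field decays because $\kappa>0$. It must vanish, which is a contradiction.

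Since the index is zero, the operator in (3.4) has a uniformly bounded inverse. The same argument, using the invertibility of $P$ on $W$, shows that $P$ has a uniformly bounded inverse on $M$.

Now let $u$ be obtained from $\bar u+v$ by the replacement $d\chi\to d\chi-\sum_j\lambda_j^0\,d\zeta_j$. We solve
$$
\mathcal G(u)=\sum_j\sum_{I\ge1}\lambda_j^Iw_{jI},\qquad\langle v,w_{jI}\rangle=0\quad(I\ge0). \tag{3.5}
$$
Here $\lambda^0_j$ is not a source: it changes the jump of $\chi$ across the $j$-th throat. By the definition of $w_0$, the linear part of (3.5) is the operator in (3.4).

The remaining terms are smooth in the fields and at least quadratic. Schematically they are $v\,\partial^2v$, $\partial v\,\partial v$, $r^{-1}v\,\partial v$ and $r^{-2}v^2$, together with compactly supported terms involving $\lambda^0$. On a ball of radius $\varepsilon$ they have Lipschitz constant $C\varepsilon$ as maps into $C^0_{\kappa+2}$. By (3.3) and the contraction principle, (3.5) has a unique small solution, and
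$$
\|v\|_{C^2_\kappa}+|\lambda|\le C\ell^{-n}. \tag{3.6}
$$
Elliptic regularity gives $v\in C^m_\kappa$ for all $m$. At fixed $\ell$ we can identify the manifolds of nearby configurations by diffeomorphisms. The contraction then depends continuously on the configuration, and so does its fixed point.

### 3.3 Removing the Sources

Let $S_j$ be the sphere $|x-\ell p_j|=d\ell$, with $d>0$ small and fixed. For constant vectors $e$ define
$$
e\cdot\mathcal F_j=\oint_{S_j}\hat E(e,\nu). \tag{3.7}
$$
We first show that if all $\mathcal F_j$ vanish, then $u$ solves (2.1).

Let $\Lambda=\max_{j,\,I\ge1}|\lambda_j^I|$. Inserting (3.5) in (2.2) expresses $PB$, with $P$ built from $g$, as a compactly supported term of size $O(\Lambda)$. By (3.6) this $P$ is still uniformly invertible, so
$$
\|B\|_{C^2_\kappa}\le C\Lambda. \tag{3.8}
$$

Let $M_j$ be the region containing the $j$-th throat and bounded by $S_j$ and, in case (A), by $\iota S_j$. It is also a subset of $W_j$, so the vector fields $\xi=\xi_I$ are defined on it. Equations (2.2) and (3.5) give
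$$
2\oint_{\partial M_j}\hat E(\xi,\nu)=\sum_{J\ge1}\lambda_j^J\langle w_{jJ},\mathcal L_\xi u\rangle+\int_{M_j}B\cdot P\xi+\oint_{\partial M_j}\widehat{\mathcal L_\xi g}(B,\nu). \tag{3.9}
$$
We estimate the terms in turn.

* The first term on the right is $\lambda_j^I+O(\ell^{-n}\Lambda)$.
* On $M_j$ we have $g-g_j=O(\ell^{-n}r^{-\kappa})$, so $P\xi=O(\ell^{-n}r^{-\kappa-2})$. Since $2\kappa>n$, the bulk integral is $O(\ell^{-n}\Lambda)$.
* On $S_j$ and $\iota S_j$ we have $\mathcal L_\xi g=O(\ell^{-\kappa-1})$, so the last term contributes $O(\ell^{n-2\kappa}\Lambda)$.
* On the same spheres $E=\nabla_{(\mu}B_{\nu)}=O(\ell^{-\kappa-1}\Lambda)$. Replacing $\xi$ by $e_\pm$ on the left costs $O(\ell^{n-2\kappa}\Lambda)$, and what is left is linear in $\mathcal F_j$.
* In case (B) there is also a sphere of radius $r\to\infty$ in the inner end. The flat linearised Einstein tensor, contracted with a constant vector, has zero flux through any sphere: extend $g-\delta$ smoothly to the ball and use the linearised Bianchi identity. All other terms are $O(r^{n-2\kappa})$ and vanish in the limit.

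If every $\mathcal F_j$ vanishes, we obtain $\Lambda\le C\ell^{n-2\kappa}\Lambda$. For large $\ell$ this gives $\Lambda=0$. Then $B=0$ by (3.8), and (3.5) reduces to (2.1).

It remains to compute $\mathcal F_j$. Near $S_j$, with the corresponding bounds on derivatives,
$$
g-\delta=O(\ell^{-n-\kappa}),\qquad\Phi=\sum_iQ_i|x-\ell p_i|^{-n}+O(\ell^{-n-\kappa}).
$$
The linear part of the Einstein tensor has zero flux, and the rest of it contributes $O(\ell^{-n-1-2\kappa})$. To leading order the scalar part of $\hat E$ is minus the flat stress tensor of a sum of Coulomb fields. The divergence of that tensor is $G(\Delta\Phi,\partial\Phi)$, and the self-field of $Q_j$ has no flux by symmetry. Using $\Delta|x|^{-n}=-n\omega\,\delta(x)$ we find
$$
\boxed{\;\mathcal F_j=-\frac{2c^2n\omega}{\ell^{\,n+1}}\Big(\frac{\partial U}{\partial p_j}+O(\ell^{-\kappa})\Big)\;} \tag{3.10}
$$
The vectors $\mathcal F_j$ are equivariant and depend continuously on the configuration. For a balanced family and large $\ell$, they therefore define a map of non-zero degree, which has a zero. This proves the statement of section 3.1.

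## 4 Wormhole Geometries

We now exhibit balanced families. Let $\mathbb D_N\subset O(2)$ be the symmetry group of a regular $N$-gon, $N\ge2$, and put
$$
\Sigma_N=\sum_{j=1}^{N-1}\big(2\sin(\pi j/N)\big)^{-n}.
$$

### 4.1 Several Ends

Place $N$ centres with $q=1$ and $\epsilon=+1$ at the vertices of a regular polygon of radius one. Place a centre with size $q_0$ and $\epsilon=-1$ at the origin, and take $\Gamma=\mathbb D_N\times O(D-2)$.

The only equivariant force is a radial force on the vertices. It is proportional to $\Sigma_N-2\rho q_0$, so varying $q_0$ around $\Sigma_N/2\rho$ gives a balanced family. Every stabiliser contains a reflection of the plane together with $O(D-2)$, and is therefore rigid.

Case (A) gives two ends joined by $N+1$ throats. Case (B) gives $N+2$ ends. In the latter case $M$ is simply connected, so $\chi$ is single-valued. This proves the second statement of the introduction.

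### 4.2 One End

To join the throats to each other we need a balanced family with a symmetry that reverses all signs. Let $D\ge4$. In the $(x_1,x_2)$-plane place $2N$ centres with $\epsilon=+1$:

* $N$ of size $q_1$ at radius $a_1$ and angles $2\pi j/N$;
* $N$ of size $q_2$ at radius $a_2$ and angles $(2j+1)\pi/N$.

Place a copy of this arrangement, with $\epsilon=-1$, in the $(x_3,x_4)$-plane. Let $\Gamma$ be generated by $\mathbb D_N\times\mathbb D_N\times O(D-4)$ and by
$$
T:\ (x_1,x_2,x_3,x_4,\dots)\to(x_3,x_4,x_1,-x_2,\dots),\qquad\chi\to-\chi. \tag{4.1}
$$
There are two orbits of centres, and the stabiliser of a centre fixes only the radial direction. We must therefore balance two forces.

With $m_i=q_ia_i^{-n/2}$ and $y=\log(a_2/a_1)$, the potential is
$$
U=N\big[\alpha_N(m_1^2+m_2^2)+2\beta(y)\,m_1m_2\big], \tag{4.2}
$$
where
$$
\alpha_N=\Sigma_N-2^{-n/2}\rho N,\qquad
\beta(y)=\sum_{j=0}^{N-1}\Big(2\cosh y-2\cos\frac{(2j+1)\pi}N\Big)^{-n/2}-\frac{\rho N}{(2\cosh y)^{n/2}}. \tag{4.3}
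$$
Put $m=m_2/m_1$. At fixed sizes, $a_i\,\partial U/\partial a_i=-nNm_1m_2f_i$ with
$$
f_1=\frac{\alpha_N}m+\beta+\frac2n\beta',\qquad f_2=\alpha_Nm+\beta-\frac2n\beta'. \tag{4.4}
$$
We set $a_1=q_1=1$ and use $(y,m)$ as parameters. Choose $N$ such that
$$
\boxed{\;\alpha_N<0<\alpha_{2N}\;} \tag{4.5}
$$

Such an $N$ exists for every $\rho\ge1$. The function $(2\sin\pi t)^{-n}$ is convex on $(0,1)$, and
$$
\frac jN=\Big(1-\frac jN\Big)\frac j{N+1}+\frac jN\,\frac{j+1}{N+1}.
$$
Summing the resulting inequalities gives $\Sigma_N\le\frac{N-1}N\Sigma_{N+1}$. Hence $\alpha_N/N$ is strictly increasing. It is negative for $N=2$, and it is unbounded because $\Sigma_N\ge(N/2\pi)^n$ and $n\ge2$. The largest $N$ with $\alpha_N<0$ satisfies (4.5).

Now consider
$$
Z(y)=\beta^2-(2\beta'/n)^2-\alpha_N^2.
$$
We have $\beta'(0)=0$ and $\beta(0)=\alpha_{2N}-\alpha_N>|\alpha_N|$, so $Z(0)>0$. Since $\beta\to0$ at infinity, there is a first $y_1>0$ with $\beta(y_1)=|\alpha_N|/2$, and $Z(y_1)<0$. As $Z$ is analytic, it has an isolated zero $y_*\in(0,y_1)$ at which it changes sign.

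At $y_*$ we have $\beta>|2\beta'/n|$. For $y$ near $y_*$, the equation $f_2=0$ therefore has the positive solution $m=(\beta-2\beta'/n)/|\alpha_N|$, and along this curve
$$
f_1=\frac{Z(y)}{\beta-2\beta'/n}.
$$
Since $\partial f_2/\partial m\ne0$ and $Z$ changes sign, $(f_1,f_2)$ has an isolated zero of degree $\pm1$. A small disc around it is a balanced family.

Section 3, case (A), now gives a two-sheeted solution invariant under $T$ and $\iota$. Keep one sheet, and identify each point $x$ of a throat having $\epsilon=+1$ with the point $Tx$. The result has one end and $2N$ handles.

To see that it is smooth, take a neighbourhood of such a throat in $M$. Map its upper half by the identity and its lower half by $T\iota$. This gives a chart around the seam. Both $T$ and $\iota$ preserve $g$ and $\phi$, and both reverse $d\chi$ and the orientation. So $T\iota$ preserves all four, and in this chart the fields are those of the smooth solution on $M$. We conclude that
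$$
\boxed{\;\text{for }D\ge4\text{ and }bc<2\text{ there are regular solutions on }\ \mathbb R^D\,\#\,2N\,(S^1\times S^{D-1})\;} \tag{4.6}
$$
for all sufficiently large $\ell$.

For $D=4$ one has $\alpha_N=(N^2-1)/12-\rho N/2$. In the theory with $b=0$, where $\rho=1$, this gives $\alpha_4=-\frac34$ and $\alpha_8=\frac54$, so eight handles suffice. The value $b=1$ in $D=4$, which arises in Calabi–Yau compactifications [2], has $bc=\sqrt3$ and is also covered.

### 4.3 Instanton Action

In the $(D-1)$-form formulation, with the normalisation of [2], the bulk action is
$$
\mathcal S=\int\sqrt g\,\big[-R+\tfrac12(\partial\phi)^2+\tfrac12e^{-b\phi}|F|^2\big]=\int\sqrt g\,e^{b\phi}(\partial\chi)^2.
$$
The second form follows from the trace of (2.1). On $W$ the integrand is $c^2\sec^2(s\theta)|d\theta|^2$, and the flux of $d\theta$ through each sphere is $2n\omega q$. This determines the action of a half-wormhole.

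By (3.2) and (3.6), inside $S_j$ the integrand differs from that of $W_j$ by $O(\ell^{-n}r^{-n-\kappa-2}+\ell^{-n-1}r^{-n-1})$. This difference, and the region outside the spheres, each contribute $O(\ell^{-n})$. The solutions (4.6) therefore have the finite action
$$
\mathcal S=2n\omega c^2\,\frac{\tan(s\pi/2)}s\sum_jq_j+O(\ell^{-n}), \tag{4.7}
$$
where the sum runs over all $4N$ mouths. For $b=0$ the limit $s\to0$ is understood.

## 5 Absence of Regular Solutions: $bc\ge2$

For $bc\ge2$ the system (1.1) lifts to an Einstein–Maxwell–dilaton theory [2], so topological censorship [18] suggests that there are no smooth wormholes. We give a direct proof by Frankel's second variation argument in a conformally rescaled metric; see [20] for related results.

Take any regular solution and cut off its ends at large coordinate spheres. Put $f=\phi/b$. The outward mean curvature $H$ of the spheres is asymptotic to $(n+1)/r$, so $H+\partial_\nu f>0$.

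Suppose that there are at least two ends, or that the manifold is not simply connected. Since $S^{D-1}$ is simply connected, the universal cover then has at least two boundary components, each compact. In the metric $\tilde g=e^{2f}g$ there is a shortest curve from one of them to the union of the others. It is a geodesic of $\tilde g$ that meets the boundary orthogonally.

Let $t$ be its unit tangent for $g$, and let a dot denote the derivative with respect to $g$-arclength. The conformal transformation law and the geodesic equation $\nabla_tt=(\nabla f)^\perp$ give
$$
\widetilde{\mathrm{Ric}}(t,t)=\mathrm{Ric}(t,t)-\Delta f-n\ddot f.
$$
The dilaton equation is $\Delta f=-\frac12e^{b\phi}|d\chi|^2$. Hence
$$
\mathrm{Ric}(t,t)-\Delta f=\tfrac12\dot\phi^2+\tfrac12e^{b\phi}\big(|d\chi|^2-\dot\chi^2\big)\ge\tfrac12b^2\dot f^2. \tag{5.1}
$$

Vary the curve along $e^{\mu f}$ times the members of a $\tilde g$-parallel orthonormal normal frame, with $\mu=n/(n+1)$. The sum of the second variations of length is non-negative. With (5.1) this gives
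$$
0\le\int e^{(2\mu-1)f}\Big[(n+1)\mu^2\dot f^2-\tfrac12b^2\dot f^2+n\ddot f\Big]-\sum_{\rm endpoints}e^{(2\mu-1)f}\big[H+(n+1)\partial_\nu f\big].
$$
Integrating the $\ddot f$ term by parts, we obtain
$$
0\le\frac{4-b^2c^2}{2c^2}\int e^{(2\mu-1)f}\dot f^2-\sum_{\rm endpoints}e^{(2\mu-1)f}\,(H+\partial_\nu f). \tag{5.2}
$$
For $bc\ge2$ the right-hand side is negative, which is a contradiction.

So there is one end and the manifold is simply connected. Then $\chi$ is single-valued and tends to a constant at infinity. The maximum principle for $\nabla\cdot(e^{b\phi}\nabla\chi)=0$ makes it constant. The dilaton is then harmonic, hence also constant. Finally, a complete Ricci-flat metric with Euclidean volume ratio at infinity is flat $\mathbb R^D$, by the Bishop–Gromov theorem.

Note that the last three steps hold for any $b$. A non-trivial one-ended solution must therefore have a multi-valued axion, as the solutions (4.6) do.

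## 6 Discussion

The bound $bc<2$, found in [2] under the assumption of $SO(D)$ symmetry, is the exact condition for non-trivial regular solutions of any shape to exist. For $D\ge4$ it is also the exact condition for such solutions with a single end. The table summarises the situation.

| $bc$ | Dimension | Regular solutions |
|---|---|---|
| $<2$ | $D\ge3$ | Two ends and one throat [2, 3] |
| $<2$ | $D\ge3$ | Two ends and any number $\ge3$ of throats, section 4.1 |
| $<2$ | $D\ge3$ | Any number $\ge4$ of ends, section 4.1 |
| $<2$ | $D\ge4$ | One end and $2N$ handles, section 4.2 |
| $\ge2$ | $D\ge3$ | Flat space only, section 5 |

The last row includes the gravity-dilaton-axion sector of ten-dimensional type IIB supergravity, for which $bc=3$.

Our list for $bc<2$ is not a classification. We have not determined the smallest number of handles, and we have not found a balanced family with a sign-reversing symmetry in $D=3$.

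Two further questions concern the path integral. First, we treated the fluxes as real parameters, and the ratio $q_2/q_1$ is fixed by the balancing conditions at each $\ell$. We have not shown that it takes the rational values required by flux quantisation. Second, $U$ is harmonic in each position, so its equilibria are not minima. This suggests negative modes that move the mouths, but establishing them requires an analysis of the fluctuations with a specified contour.
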